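\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\Mal}{\mathrm{Mal}}
\newcommand{\Aut}{\mathrm{Aut}}

\title[Malgrange-Galois groupoid of Painlev\'e VI by residues]{An elementary computation of the Malgrange-Galois groupoid of Painlev\'e VI with parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bl\'azquez-Sanz, Casale and D\'iaz Arboleda determined the Malgrange-Galois groupoid of the sixth Painlev\'e equation, with its four parameters regarded as variables. It consists of the transformations that preserve the parameters, the time form, a volume form and the equation. We give a short, self-contained proof of their theorem. A scaling argument shows that every rational differential invariant is annihilated by the two residues of the Hamiltonian. A computation with one cubic polynomial shows that iterated Poisson brackets of these residues realize every finite jet of a function at a generic point. The proof needs no monodromy, no classification of pseudogroups and no result for fixed parameters.
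\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Painlev\'e VI family, written as the rational vector field
\begin{equation}\label{eq:X}
\vec X=\frac{\partial}{\partial x}+\frac{\partial H}{\partial q}\frac{\partial}{\partial p}-\frac{\partial H}{\partial p}\frac{\partial}{\partial q}
\tag{$\rm HP_{VI}$}
\end{equation}
on $\CC^3\times\CC^4$, with coordinates $(x,p,q)$ and $(a,b,c,e)$. The Hamiltonian is
\begin{align*}
H=\frac{1}{x(x-1)}\Big[&p(p-1)(p-x)q^2-\Big(a(p-1)(p-x)+bp(p-x)\\
&+(e-1)p(p-1)\Big)q+\frac14\big((a+b+e-1)^2-c^2\big)(p-x)\Big].
\end{align*}
Let $\bar\pi\colon\CC^3\times\CC^4\to\CC^4$ be the projection onto the parameters. We give a new proof of the main theorem of Bl\'azquez-Sanz, Casale and D\'iaz Arboleda \cite{BCD}.

\medskip
{\noindent\bf Theorem \ref{th:main}. }{\it The vector field \eqref{eq:X} has Malgrange-Galois groupoid
\begin{align*}
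\Mal(\vec X)=\Big\{\phi\ \Big|\ &\bar\pi\circ\phi=\bar\pi;\quad \phi^*(dx)=dx;\quad \phi_*(\vec X)=\vec X;\\
&\phi^*(dp\wedge dq)\equiv dp\wedge dq \mod da,db,dc,de,dx\Big\}.
\end{align*}}

A Galois theory for nonlinear differential equations was proposed by J.~Drach and E.~Vessiot, and received its modern forms from H.~Umemura \cite{Umemura} and B.~Malgrange \cite{Malgrange}. The groupoid of the first Painlev\'e equation was computed by G.~Casale \cite{Casale}. S.~Cantat and F.~Loray \cite{CL} treated Painlev\'e VI with fixed parameters, by studying its monodromy on character varieties. G.~Casale and D.~Davy \cite{CD} proved a specialization theorem and used it to treat all six equations for very general fixed parameters. These computations rely on \'E.~Cartan's classification of pseudogroups of the plane.

The proof in \cite{BCD}, which is the only earlier one we know, starts from the theorems of Cantat--Loray and Casale--Davy. An algebraic version of a theorem of K.~Kiso and T.~Morimoto \cite{Kiso,Morimoto} then reduces the problem to showing that a certain foliation of the parameter space is trivial. This is done with B\"acklund transformations, a theorem of K.~Iwasaki \cite{Iwasaki}, and the classification of algebraic solutions by O.~Lisovyy and Y.~Tykhyy \cite{LT}.

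We use none of these results. Write $H=H_0/x+H_1/(x-1)$, with $H_0$ and $H_1$ independent of $x$. The proof has two steps.
\begin{enumerate}
\item Both residues are homogeneous of degree two in $(q,a,b,c,e-1)$. Since the parameters are variables, a rescaling turns $H$ into $\lambda H$. Expanding in $\lambda$ shows that every differential invariant of $\vec X$ is annihilated by the Hamiltonian fields of $H_0$ and of $H_1$ separately.
\item The Lie algebra generated by $H_0$ and $H_1$ contains $\{H_0,H_1\}\cdot\mathcal A$, where $\mathcal A$ is a polynomial ring in six algebraically independent functions of $(p,q,a,b,c,e)$. So every invariant is annihilated by all Hamiltonian fields, whatever their dependence on the parameters.
\end{enumerate}
The scaling moves the parameters, so the argument does not reprove the theorem of Cantat and Loray for individual parameter values.

Several ingredients have earlier sources. The expansion in the first step is H.~Poincar\'e's method for excluding first integrals \cite[Ch.~V]{Poincare}. It has a known linear counterpart: for a logarithmic connection multiplied by a formal parameter, the Lie algebra of the Zariski closure of the monodromy contains the residues (see I.~Marin \cite[Proposition 2.1]{Marin}). Bounding a Galois groupoid from below by a degeneration is the strategy of \cite{CD}, and the restriction to a slice of constant $x$ also occurs in \cite{BCD}. The cubic relation behind the second step is the $\sigma$-form of Painlev\'e VI, due to M.~Jimbo and T.~Miwa \cite{JM} and K.~Okamoto \cite{Okamoto}; we rederive it. The resulting brackets are those of the classical limit of the Racah algebra of Ya.~Granovskii and A.~Zhedanov (see \cite{GVZ}).

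\subsection{Organization of the paper}
Section \ref{s:groupoid} contains the definitions. In Section \ref{s:PVI} we carry out the first step and prove the theorem. The second step is a calculation with polynomials, independent of the rest, and is given in full in Appendix \ref{s:Lie}.

\subsection{Notation and conventions}
Put $\theta=e-1$. Let $N=\CC^6$, with coordinates $z=(p,q,a,b,c,\theta)$, and let $M=(\CC\setminus\{0,1\})\times N$. The field $\vec X$ is regular on $M$. For functions $f,g$ on $N$ we set
$$
\vec V_f=f_q\frac{\partial}{\partial p}-f_p\frac{\partial}{\partial q},\qquad \{f,g\}=\vec V_f\,g=f_qg_p-f_pg_q,
$$
where letter subscripts on a function denote partial derivatives. Then $[\vec V_f,\vec V_g]=\vec V_{\{f,g\}}$. Lie algebras are over $\CC$.

\section{The Malgrange-Galois groupoid}\label{s:groupoid}

\subsection{Jets and frames}
For $Z=M$ or $Z=N$, let $J_kZ$ be the variety of $k$-jets at $0$ of maps from $(\CC^7,0)$ to $Z$. The invertible jets form a dense open subset ${\rm R}_kM\subset J_kM$, the bundle of $k$-frames.

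A regular vector field $\vec V$ on $Z$ has a prolongation $\vec V^{(k)}$ to $J_kZ$, whose local flow is $r\mapsto\exp(t\vec V)\circ r$. Prolongation is $\CC$-linear and is compatible with Lie brackets and with automorphisms of $Z$. The value of $\vec V^{(k)}$ at $r$ is the $k$-jet of $\vec V\circ r$. In particular it depends only on $r$ and on the $k$-jet of $\vec V$ at $r(0)$.

\subsection{Differential invariants}
Let $\Aut(M)$ be the groupoid of invertible formal maps $\phi\colon(M,m)\to(M,m')$. It acts on frames by composition.

\begin{definition}\label{df:Mal}
A \emph{rational differential invariant} of $\vec X$ is a function $F\in\CC({\rm R}_kM)$, for some $k\geq1$, such that $\vec X^{(k)}F=0$. A formal map $\phi$ \emph{preserves} $F$ if $F(\phi\circ r)=F(r)$ for every $k$-frame $r$ at the source of $\phi$ at which $F$ is defined. The groupoid $\Mal(\vec X)$ consists of the $\phi\in\Aut(M)$ that preserve every rational differential invariant of $\vec X$.
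\end{definition}

This is the description used in \cite[\S3.1]{BCD}; see \cite{CD} for the comparison with Malgrange's definition. As usual, the groupoid on $\CC^7$ is obtained from the one on the dense open set $M$ by Zariski closure.

\begin{remark}
In \cite{BCD} the set of $k$-jets preserving a given $F$ is replaced by its Zariski closure. This makes no difference below. Closures can only enlarge the groupoid, and our upper bound (Lemma \ref{lm:upper}) uses only invariants that are regular on ${\rm R}_kM$, for which this set is already closed.
\end{remark}

\section{The groupoid of the Painlev\'e VI family}\label{s:PVI}

\subsection{Residues of the Hamiltonian}
Put
$$
\kappa=\tfrac14\big((a+b+\theta)^2-c^2\big),\qquad C=p(p-1)q^2-\big(a(p-1)+bp\big)q+\kappa .
$$
Then $x(x-1)H=(p-x)C-\theta p(p-1)q$. Hence $H=H_0/x+H_1/(x-1)$ with
\begin{equation}\label{eq:residues}
H_0=-p\big(C-\theta(p-1)q\big),\qquad H_1=(p-1)\big(C-\theta pq\big).
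\end{equation}
Writing $\vec V_i=\vec V_{H_i}$, we have
$$
\vec X=\frac{\partial}{\partial x}+\frac{\vec V_0}{x}+\frac{\vec V_1}{x-1}.
$$

\subsection{The evident invariants}
Let $\mathcal G\subset\Aut(M)$ be the groupoid defined by the four conditions in the theorem, and let
$$
\Omega=dx\wedge dp\wedge dq\wedge da\wedge db\wedge dc\wedge de .
$$
If $\phi$ preserves $\bar\pi$ and $dx$, the condition on $dp\wedge dq$ is equivalent to $\phi^*\Omega=\Omega$. So $\mathcal G$ is the groupoid of formal maps preserving the tensors $a,b,c,e,dx,\vec X,\Omega$.

\begin{lemma}\label{lm:upper}
$\Mal(\vec X)\subset\mathcal G$.
\end{lemma}

\begin{proof}
Let $S$ be one of these tensors. It is invariant under the flow of $\vec X$; for $\Omega$ this holds because $\vec X$ has zero divergence. For a formal frame $r$, each Taylor coefficient of $r^*S$ is a regular function of some finite jet of $r$. These functions are differential invariants, since $(\exp(t\vec X)\circ r)^*S=r^*S$. If $\phi$ preserves them all, then $r^*\phi^*S=r^*S$, and so $\phi^*S=S$.
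\end{proof}

\subsection{Transversal coordinates}
Fix $k\geq1$. Let $\mathcal T$ be the vector space of $k$-jets of functions $(\CC^7,0)\to(\CC,0)$. We describe a jet in $M$ by a jet in a slice of constant $x$, together with a flow time. Define
$$
\Phi\colon(\CC\setminus\{0,1\})\times\mathcal T\times J_kN\longrightarrow J_kM
$$
by letting $\Phi(x,\tau,\zeta)$ be the $k$-jet of $\varepsilon\mapsto\exp\big(\tau(\varepsilon)\vec X\big)\big(x,\zeta(\varepsilon)\big)$.

\begin{lemma}\label{lm:slice}
The map $\Phi$ is an isomorphism of algebraic varieties, with the following properties.
\begin{itemize}
\item[(a)] In the coordinates $(x,\tau,\zeta)$,
$$
\vec X^{(k)}=\frac{\partial}{\partial x}+\frac{\vec V_0^{(k)}}{x}+\frac{\vec V_1^{(k)}}{x-1},
$$
where the $\vec V_i^{(k)}$ act on $\zeta$ only.
\item[(b)] Let $\phi\in\mathcal G$ have source $(x_0,z_0)$ and target $(x_1,z_1)$. There is a formal map $\psi\colon(N,z_0)\to(N,z_1)$, preserving $a,b,c,\theta$ and of Jacobian determinant $1$, such that
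$$
\phi\circ\Phi(x_0,\tau,\zeta)=\Phi(x_1,\tau,\psi\circ\zeta)\qquad\text{whenever }\zeta(0)=z_0 .
$$
\end{itemize}
\end{lemma}

\begin{proof}
For $\tau\in\mathcal T$ and $r\in J_kM$, let $\tau\cdot r$ be the $k$-jet of $\varepsilon\mapsto\exp(\tau(\varepsilon)\vec X)(r(\varepsilon))$. This is an action of the additive group $\mathcal T$. It is algebraic, because for each coordinate function $y$ on $M$,
$$
y\circ(\tau\cdot r)=\sum_{n=0}^k\frac{\tau^n}{n!}\,(\vec X^ny)\circ r .
$$
In particular $x\circ(\tau\cdot r)=x\circ r+\tau$. Therefore $\Phi$ has a regular inverse, given by $\tau=x\circ r-x(r(0))$ and $(x,\zeta)=(-\tau)\cdot r$.

(a) For fixed $x$ and small $t$, write $\exp(t\vec X)(x,z)=(x+t,g_t(z))$. Then
$$
\exp(t\vec X)\circ\Phi(x,\tau,\zeta)=\Phi(x+t,\tau,g_t\circ\zeta).
$$
Differentiate at $t=0$, where $g_t$ is the identity and has velocity $\vec V_0/x+\vec V_1/(x-1)$.

(b) Since $\phi^*(dx)=dx$, we have $x\circ\phi=x+x_1-x_0$. So $\phi(x_0,z)=(x_1,\psi(z))$ for a formal map $\psi$, which preserves the parameters. The Jacobian matrix of $\phi$ is block triangular and $\phi^*\Omega=\Omega$, so $\psi$ has Jacobian determinant $1$. Finally $\phi_*\vec X=\vec X$ implies that $\phi$ commutes with the formal flow of $\vec X$, which gives the formula.
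\end{proof}

From now on we use $\Phi$ to identify $\CC({\rm R}_kM)$ with $K(x)$, where $K=\CC(\mathcal T\times J_kN)$.

\subsection{Scaling}

\begin{proposition}\label{pr:scaling}
If $F\in K(x)$ and $\vec X^{(k)}F=0$, then
$$
\frac{\partial F}{\partial x}=\vec V_0^{(k)}F=\vec V_1^{(k)}F=0 .
$$
\end{proposition}

\begin{proof}
For $\lambda\neq0$ let $\sigma_\lambda(p,q,a,b,c,\theta)=(p,\lambda q,\lambda a,\lambda b,\lambda c,\lambda\theta)$. By \eqref{eq:residues} we have $H_i\circ\sigma_\lambda=\lambda^2H_i$. Also $\{f\circ\sigma_\lambda,g\circ\sigma_\lambda\}=\lambda\{f,g\}\circ\sigma_\lambda$ for all $f,g$. Hence $\sigma_\lambda$ carries $\lambda\vec V_i$ to $\vec V_i$. By Lemma \ref{lm:slice}(a), the rational function
$$
\widetilde F(\lambda,x,\tau,\zeta)=F(x,\tau,\sigma_\lambda\circ\zeta)\in K(x)(\lambda)
$$
satisfies
$$
\frac{\partial\widetilde F}{\partial x}+\lambda\left(\frac{\vec V_0^{(k)}\widetilde F}{x}+\frac{\vec V_1^{(k)}\widetilde F}{x-1}\right)=0 .
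$$
Expand $\widetilde F=\sum_nF_n\lambda^n$ as a Laurent series at $\lambda=0$, with $F_n\in K(x)$. For every $n\in\mathbb Z$,
\begin{equation}\label{eq:recursion}
\frac{\vec V_0^{(k)}F_n}{x}+\frac{\vec V_1^{(k)}F_n}{x-1}=-\frac{\partial F_{n+1}}{\partial x}.
\end{equation}
Suppose that $F_n\in K$. Then $\vec V_0^{(k)}F_n$ and $\vec V_1^{(k)}F_n$ lie in $K$, and they are the residues of the left side of \eqref{eq:recursion} at $x=0$ and $x=1$. The derivative of a rational function has no residues, so both vanish. Now \eqref{eq:recursion} gives $F_{n+1}\in K$.

Since $F_n=0$ for $n\ll0$, induction shows that $\partial/\partial x$, $\vec V_0^{(k)}$ and $\vec V_1^{(k)}$ annihilate every $F_n$. So they annihilate $\widetilde F$, and we set $\lambda=1$.
\end{proof}

\subsection{From the residues to all Hamiltonians}
Let $\mathfrak g\subset\CC[N]$ be the Lie algebra generated by $H_0$ and $H_1$ under the Poisson bracket. The next statement is proved in Appendix \ref{s:Lie}.

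\begin{proposition}\label{pr:dense}
There is a nonempty Zariski open set $U\subset N$ such that, for every $z\in U$ and every $n$, each $n$-jet of a function at $z$ is the $n$-jet of an element of $\mathfrak g$.
\end{proposition}

\begin{corollary}\label{co:all}
If $F\in K(x)$ and $\vec X^{(k)}F=0$, then $F\in K$ and $\vec V_f^{(k)}F=0$ for every $f\in\CC[N]$.
\end{corollary}

\begin{proof}
By Proposition \ref{pr:scaling}, $F\in K$, and taking brackets gives $\vec V_g^{(k)}F=0$ for all $g\in\mathfrak g$. Let $f\in\CC[N]$, and let $(\tau,\zeta)$ be a point of the domain of $F$ with $\zeta(0)\in U$. Choose $g\in\mathfrak g$ with the same $(k+1)$-jet as $f$ at $\zeta(0)$. Then $\vec V_f^{(k)}$ and $\vec V_g^{(k)}$ agree at $\zeta$. So $\vec V_f^{(k)}F$ vanishes on a dense set, and hence identically.
\end{proof}

It remains to pass from vector fields to transformations. Let $G$ be the algebraic group of $k$-jets of maps $g\colon(N,0)\to(N,0)$ that preserve $a,b,c,\theta$ and have Jacobian determinant $1+O(|z|^k)$. Identify $\CC^2$ with the $(p,q)$-plane in $N$. The group $\CC^2\times G$ acts algebraically on $J_kN$ by
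$$
(y,g)\cdot\zeta=\zeta(0)+y+g\circ\big(\zeta-\zeta(0)\big).
$$
We let it act trivially on $\mathcal T$.

\begin{lemma}\label{lm:group}
If $F\in K$ and $\vec V_f^{(k)}F=0$ for every $f\in\CC[N]$, then $F$ is invariant under $\CC^2\times G$.
\end{lemma}

\begin{proof}
The group $G$ is connected. Indeed, the path $t^{-1}g(tz)$ joins $g$ to its linear part inside $G$, and the linear elements of $G$ form the connected group ${\rm SL}_2(\CC)\ltimes{\rm Hom}(\CC^4,\CC^2)$. So it suffices to show that the Lie algebra of $\CC^2\times G$ annihilates $F$.

An element of the Lie algebra of $G$ is represented by a field $\vec W=\xi\,\partial/\partial p+\eta\,\partial/\partial q$, where $\xi,\eta$ are polynomials of degree at most $k$ and $\xi_p+\eta_q=O(|z|^k)$. For reasons of degree, $\xi_p+\eta_q=0$. Fix $\zeta\in J_kN$ and $y\in\CC^2$. The polynomial field $z\mapsto y+\vec W(z-\zeta(0))$ is tangent to the $(p,q)$-planes and has zero divergence, so it equals $\vec V_f$ for some $f\in\CC[N]$. The infinitesimal action of $(y,\vec W)$ at $\zeta$ is the vector $\vec V_f^{(k)}(\zeta)$, which annihilates $F$.
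\end{proof}

\begin{theorem}\label{th:main}
The vector field \eqref{eq:X} has Malgrange-Galois groupoid
\begin{align*}
\Mal(\vec X)=\Big\{\phi\ \Big|\ &\bar\pi\circ\phi=\bar\pi;\quad \phi^*(dx)=dx;\quad \phi_*(\vec X)=\vec X;\\
&\phi^*(dp\wedge dq)\equiv dp\wedge dq \mod da,db,dc,de,dx\Big\}.
\end{align*}
\end{theorem}

\begin{proof}
By Lemma \ref{lm:upper}, we need only show that each $\phi\in\mathcal G$ preserves each differential invariant $F\in\CC({\rm R}_kM)$. By Corollary \ref{co:all} and Lemma \ref{lm:group}, $F$ is independent of $x$ and invariant under $\CC^2\times G$. The same is then true of its domain.

Let $r=\Phi(x_0,\tau,\zeta)$ be a frame at the source of $\phi$. In the notation of Lemma \ref{lm:slice}(b), we have $\phi\circ r=\Phi(x_1,\tau,\psi\circ\zeta)$. Moreover $\psi\circ\zeta=(z_1-z_0,g)\cdot\zeta$, where $z_1-z_0\in\CC^2$ and $g\in G$ is the $k$-jet of $z\mapsto\psi(z_0+z)-z_1$. Hence, if $F$ is defined at $r$, it is defined at $\phi\circ r$ and takes the same value there.
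\end{proof}

\appendix

\section{The Lie algebra generated by the residues}\label{s:Lie}

Here we prove Proposition \ref{pr:dense}. Put $w=\{H_0,H_1\}\in\mathfrak g$.

\subsection{The cubic relation}

\begin{lemma}\label{lm:cubic}
We have $w\neq0$ and $w^2=Q(H_0,H_1)$, where
$$
Q(y_0,y_1)=4y_0y_1(y_0+y_1+\kappa-ab)+\big((b+\theta)y_0+(a+\theta)y_1+\theta\kappa\big)^2 .
$$
\end{lemma}

\begin{proof}
Put $T=p(p-1)q$, $A=T-a(p-1)$ and $B=T-bp$. Directly from the definitions,
\begin{gather*}
H_0=\theta T-pC,\qquad H_0+H_1=-C,\qquad AB=p(p-1)(C-\kappa+ab),\\
C_q=A+B,\qquad p(p-1)C_p=q\big(pA+(p-1)B\big).
\end{gather*}
The second line gives $\{p,C\}=-(A+B)$ and
$$
\{T,C\}=p(p-1)C_p-(2p-1)qC_q=-q\big((p-1)A+pB\big).
$$
Therefore $w=\{pC-\theta T,C\}=-(Y+Z)$, where
$$
Y=A\big(C-\theta(p-1)q\big),\qquad Z=B\big(C-\theta pq\big).
$$
When the parameters vanish, $w=-2p^2(p-1)^2q^3$, so $w\neq0$. By \eqref{eq:residues} and the formula for $AB$,
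$$
YZ=-H_0H_1(C-\kappa+ab)=H_0H_1(H_0+H_1+\kappa-ab).
$$
Furthermore,
\begin{align*}
Z-Y&=\big(a(p-1)-bp\big)C-\theta q\big(T+a(p-1)^2-bp^2\big)\\
&=bH_0+aH_1+\theta(\kappa-C)\\
&=(b+\theta)H_0+(a+\theta)H_1+\theta\kappa .
\end{align*}
Now use $w^2=4YZ+(Z-Y)^2$.
\end{proof}

We remove the square terms of $Q$ by a translation. Put
$$
\ell_0=\tfrac14(a+\theta)^2,\qquad \ell_1=\tfrac14(b+\theta)^2,\qquad u=H_0+\ell_0,\qquad v=H_1+\ell_1 .
$$
In $Q(u-\ell_0,v-\ell_1)$ the coefficient of $u^2$ is $(b+\theta)^2-4\ell_1=0$, and that of $v^2$ vanishes likewise. So $\{u,v\}=w$ and
\begin{equation}\label{eq:P}
w^2=P:=4uv(u+v)+2s\,uv+2\alpha u+2\beta v+\gamma,
\end{equation}
where the coefficients $s,\alpha,\beta,\gamma$ are polynomials in $a,b,c,\theta$.

\begin{lemma}\label{lm:independent}
The map $(u,v,s,\alpha,\beta,\gamma)\colon N\to\CC^6$ has nonzero Jacobian determinant. In particular its components are algebraically independent.
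\end{lemma}

\begin{proof}
The determinant is $-w$ times the Jacobian determinant of the map $(s,\alpha,\beta,\gamma)\colon\CC^4\to\CC^4$. So it suffices to show that this last map is dominant. By the theorem on the dimension of fibres, it is enough to check that its fibre over $0$ is a single point.

The origin lies in this fibre. At any point of the fibre we have the polynomial identity
$$
Q(y_0,y_1)=4(y_0+\ell_0)(y_1+\ell_1)(y_0+y_1+\ell_0+\ell_1).
$$
Setting $y_0=0$ gives
$$
\big((a+\theta)y_1+\theta\kappa\big)^2=4\ell_0(y_1+\ell_1)(y_1+\ell_0+\ell_1).
$$
If $\ell_0\neq0$, the right side has two simple roots and is not a square. So $\ell_0=0$, and similarly $\ell_1=0$. Thus $a=b=-\theta$, and the identity reduces to $4(\kappa-\theta^2)y_0y_1+\theta^2\kappa^2=0$. Hence $\kappa=\theta^2$ and $\theta\kappa=0$. It follows that $\theta=a=b=\kappa=0$, and then $c=0$.
\end{proof}

\subsection{Iterated brackets}
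Let $R=\CC[s,\alpha,\beta,\gamma]$ and $\mathcal A=R[u,v]$. By Lemma \ref{lm:independent}, $\mathcal A$ is a polynomial ring in six variables. Its $R$-linear partial derivatives are denoted by $\partial_u$ and $\partial_v$.

\begin{lemma}\label{lm:module}
$w\mathcal A\subset\mathfrak g$.
\end{lemma}

\begin{proof}
Functions of the parameters have zero bracket with every function. Hence $\{u,\cdot\}=\{H_0,\cdot\}$ and $\{v,\cdot\}=\{H_1,\cdot\}$ preserve $\mathfrak g$, and for $f\in\mathcal A$,
$$
\{u,f\}=wf_v,\qquad \{v,f\}=-wf_u .
$$
Applied to $w^2=P$, these formulas give $\{u,w\}=\frac12P_v$ and $\{v,w\}=-\frac12P_u$. So
$$
\{u,wf\}=D_vf,\qquad \{v,wf\}=-D_uf,
$$
where
\begin{align*}
D_uf&=Pf_u+(4uv+2v^2+sv+\alpha)f,\\
D_vf&=Pf_v+(4uv+2u^2+su+\beta)f .
\end{align*}
Taking one more bracket, we see that $\{f\in\mathcal A\mid wf\in\mathfrak g\}$ is stable under the four operators
$$
\partial_uD_u,\qquad \partial_uD_v,\qquad \partial_vD_u,\qquad \partial_vD_v .
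$$
It also contains $1$. Let $E\subset\mathcal A$ be the smallest $\CC$-subspace that contains $1$ and is stable under these operators. We must show that $E=\mathcal A$.

We use three facts. First, $E$ is stable under the exchange $u\leftrightarrow v$, $\alpha\leftrightarrow\beta$, because this permutes the four operators. Second,
\begin{equation}\label{eq:multiplier}
\rho\in R\cap E\quad\Longrightarrow\quad \rho E\subset E .
\end{equation}
Indeed, the operators are $R$-linear, so $\{f\mid\rho f\in E\}$ is stable under them, and it contains $1$. Third, \eqref{eq:P} gives
$$
D_v(v^j)=4(j+1)uv^{j+1}+(2j+1)(2u^2+su+\beta)v^j+j(2\alpha u+\gamma)v^{j-1},
$$
and therefore, for $i,j\geq0$,
\begin{equation}\label{eq:raise}
\begin{split}
\partial_vD_v(u^iv^j)=4(j+1)^2u^{i+1}v^j&+j(2j+1)(2u^2+su+\beta)\,u^iv^{j-1}\\
&+j(j-1)(2\alpha u+\gamma)\,u^iv^{j-2}.
\end{split}
\end{equation}

\smallskip
\emph{Powers of $u$ and $v$.} Formula \eqref{eq:raise} with $j=0$ shows that $u^i\in E$ for all $i$. By symmetry $v^j\in E$ for all $j$.

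\smallskip
\emph{The coefficients $s,\alpha,\beta$.} Since $\partial_vD_u(1)=4u+4v+s$, we have $s\in E$, and so $sv\in E$ by \eqref{eq:multiplier}. Next,
\begin{align*}
\partial_uD_u(u)&=16uv+6v^2+3sv+3\alpha,\\
\partial_vD_u(v)&=8uv+6v^2+2sv+\alpha .
\end{align*}
Subtracting twice the second line from the first gives $\alpha-6v^2-sv\in E$. Hence $\alpha\in E$, and by symmetry $\beta\in E$.

\smallskip
\emph{The coefficient $\gamma$.} For $j=1$, formula \eqref{eq:raise} does not involve $\gamma$. Using \eqref{eq:multiplier} and induction on $i$, it gives $u^iv\in E$ for all $i$. By symmetry $uv^2\in E$. For $(i,j)=(0,2)$ the formula reads
$$
\partial_vD_v(v^2)=36uv^2+10(2u^2+su+\beta)v+4\alpha u+2\gamma .
$$
All the terms other than $2\gamma$ are now known to lie in $E$, so $\gamma\in E$.

\smallskip
\emph{All monomials.} By \eqref{eq:multiplier}, $E$ is an $R$-module. Suppose that it contains every monomial of degree less than $j$ in $v$. Then \eqref{eq:raise} shows that $u^iv^j\in E$ implies $u^{i+1}v^j\in E$. As $v^j\in E$, we get $u^iv^j\in E$ for all $i$. By induction on $j$, $E=\mathcal A$.
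\end{proof}

\subsection{Proof of Proposition \ref{pr:dense}}
Let $U\subset N$ be the open set where the Jacobian determinant of Lemma \ref{lm:independent} does not vanish. It is nonempty, and $w$ does not vanish on it because $w$ divides that determinant. At $z\in U$ the functions $u,v,s,\alpha,\beta,\gamma$ are local coordinates. Given a germ $f$ at $z$, let $f_n\in\mathcal A$ be the Taylor polynomial of order $n$ of $f/w$ in these coordinates. Then $wf_n$ has the same $n$-jet as $f$ at $z$, and $wf_n\in\mathfrak g$ by Lemma \ref{lm:module}. \qed

\end{document}
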